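\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{property}{Property}
\newtheorem{criterion}{Criterion}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Positivity of the Wigner function for scalar charged particles in states of finite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Wigner function of a free scalar charged particle, defined with the standard position operator, is considered. It is known that for a pure single-charge state this function cannot be a Gauss distribution. In fact it always takes negative values. We prove that a mixture of finitely many wavefunctions can remove them if and only if the mass is nonzero. For a massive particle the rank of the mixture is bounded by a constant that depends only on the dimension of space. Its purity can be arbitrarily close to unity, and its Wigner function stays strictly positive during any prescribed time. That time cannot be infinite: every state of finite energy, pure or mixed, eventually has negative values. The construction also gives non-relativistic states of finite rank whose Wigner functions are positive and decay only exponentially in position.
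\end{abstract}

\maketitle

\section{Introduction}

The probability interpretation of the Klein--Gordon equation is one of the oldest problems of relativistic quantum mechanics. The charge density can be negative even for a solution of positive energy. One can avoid this by changing the position operator \cite{NW} or by using the energy density instead \cite{BP}. One can also keep the standard position operator and ask which states admit a genuine probability distribution. The Weyl--Wigner--Moyal formalism poses this question for position and momentum together.

In the non-relativistic theory a pure state has a non-negative Wigner function exactly when it is Gaussian \cite{Hudson}. For mixed states no comparable description is known \cite{BW,Cerf}, but examples of finite rank are abundant, since any mixture of Gaussian states is one. For the Dirac equation there are even non-Gaussian spinors with a positive Wigner function \cite{Campos}.

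Scalar particles behave differently. Lev, Semenov and Usenko \cite{LSU} introduced the Wigner function for charge-invariant variables in the Feshbach--Villars representation \cite{FV} and gave a criterion of pure state for it. They concluded that a pure single-charge state cannot have a Gaussian Wigner function. Their formalism was extended to a magnetic field in \cite{LSU2}. Later they proposed a class of mixed, so-called positive-definite states, some of which do have Gaussian Wigner functions \cite{SUL}. As we show in Sec.~\ref{II}, all states of that class have infinite rank. To our knowledge, it has not been decided whether finitely many wavefunctions can give a non-negative Wigner function.

The difficulty comes from the square root in the energy. It produces oscillating tails that decay exponentially on the Compton scale, and Gaussian tails are too small to cover them. In the non-relativistic theory, negative tails have been covered by adding a small thermal or phase-averaged state \cite{repair}. Such admixtures also have infinite rank.

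The goal of this paper is to settle the question. For single-charge states in any dimension $d$, under the integrability condition (\ref{adm}) below, we prove the following.
\begin{enumerate}
\item[(i)] No pure state has a non-negative Wigner function.
\item[(ii)] For $m>0$ there are states of rank at most $N^d$ with a strictly positive Wigner function, where $N$ is an absolute constant. They can be arbitrarily close to pure, and positivity can last for any prescribed time.
\item[(iii)] For $m=0$ no state of finite rank has a non-negative Wigner function.
\item[(iv)] For $m>0$ the Wigner function of every state takes negative values at all sufficiently late times.
\end{enumerate}
Statement (ii) is the main result. Statement (i) is a small variation on a theorem of Gr\"ochenig, Jaming and Malinnikova \cite{GJM}.

In Sec.~\ref{II} we define the Wigner function and collect its elementary properties. The next three sections construct an auxiliary state of finite rank whose ordinary Wigner function is positive and varies slowly with position. Sec.~\ref{III} divides the space of exponential weights into cells. In Sec.~\ref{IV} we attach two wavefunctions to each cell, and in Sec.~\ref{V} we add them into finitely many superpositions. Statements (i)--(iv) are proved in Sec.~\ref{VI}.

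\section{Wigner function of a single-charge state}
\label{II}

We put $\hbar=c=1$, $E(p)=(m^2+p^2)^{1/2}$ and $z=(q,p)\in\mathbb R^{2d}$. A tilde denotes the momentum representation. A single-charge state is a density operator $\hat\rho=\sum_k|\psi_k\rangle\langle\psi_k|$ on $L^2(\mathbb R^d)$, with orthogonal nonzero $\psi_k$. Its rank is the number of terms and its purity is $\Tr\hat\rho^2$. We write $f_k=E^{-1/2}\psi_k$ and always assume that
\begin{equation}
\sum_k\left(\|f_k\|^2+\|Ef_k\|^2\right)<\infty. \label{adm}
\end{equation}
For $m>0$ this means just that the mean energy is finite.

The Wigner function of \cite{LSU} is
\begin{equation}
W(q,p)=\frac1{(2\pi)^d}\int \frac{E_++E_-}{2\sqrt{E_+E_-}}\,\rho\Big(p+\frac P2,p-\frac P2\Big)e^{iPq}\,dP,\qquad E_\pm=E\Big(p\pm\frac P2\Big). \label{W}
\end{equation}
Its value $W_t$ at time $t$ is obtained by inserting the factor $e^{-it(E_+-E_-)}$ under the integral sign.

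We also need the ordinary cross-Wigner function
\begin{equation}
W[f,g](q,p)=\frac1{(2\pi)^d}\int\tilde f\Big(p+\frac P2\Big)\tilde g^*\Big(p-\frac P2\Big)e^{iPq}\,dP .
\end{equation}
It is continuous and bounded by $\pi^{-d}\|f\|\|g\|$. For this and the other standard facts on Wigner functions and coherent states used below, see \cite{Folland}. In this notation $W=\operatorname{Re}\sum_kW[Ef_k,f_k]$. Hence $W$ is the ordinary Wigner function of the operator
\begin{equation}
\hat R=\frac12\sum_k\big(|Ef_k\rangle\langle f_k|+|f_k\rangle\langle Ef_k|\big). \label{R}
\end{equation}
This is the effective density operator of \cite{SUL}. It is Hermitian and of trace class, with $\Tr\hat R=1$.

The positive-definite states of \cite{SUL} are those with $\hat R\ge0$. Suppose that such a state has finite rank, and let $\phi$ be orthogonal to all $f_k$. Then $\langle\phi|\hat R|\phi\rangle=0$, so $\hat R\phi=0$. As the $f_k$ are linearly independent, $\phi$ is orthogonal to all $Ef_k$. The span of the $f_k$ is therefore invariant under $E$. This is impossible, because $E$ has no eigenvectors.

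Let $|z\rangle$ be the coherent states. The modulus of the cross-Wigner function of $|z\rangle$ and $|z'\rangle$ is the Wigner function of $|\bar z\rangle$, where $\bar z=(z+z')/2$. By the identity $\langle f|\hat R|g\rangle=(2\pi)^d\int W\,W[g,f]\,dq\,dp$, the condition $W\ge0$ implies
\begin{equation}
|\langle z|\hat R|z'\rangle|\le\langle\bar z|\hat R|\bar z\rangle. \label{mid}
\end{equation}
Integration of $\langle z|\hat R|z\rangle$ over $z$ shows also that a non-negative $W$ is integrable, with integral $1$.

\section{Exponential weights and a covering of the strip}
\label{III}

In this and the next two sections $d=1$. For $\xi=(s,r)\in\mathbb R^2$ we put
\begin{equation}
\hat T_\xi=e^{r\hat p}e^{s\hat q},\qquad \|f\|_\xi=\|\hat T_\xi f\|=\|e^{rp}\tilde f(p+is)\|.
\end{equation}
Up to a phase, $\hat T_\xi\hat T_{\xi'}=\hat T_{\xi+\xi'}$. Multiplication of $f$ and $g$ by $e^{s\hat q}$ multiplies $W[f,g]$ by $e^{2sq}$, and similarly for $e^{r\hat p}$. Therefore
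\begin{equation}
|W[f,g](z)|\le e^{-2\xi\cdot z}\|f\|_\xi\|g\|_\xi . \label{key}
\end{equation}
All interference terms will be estimated by (\ref{key}), with $\xi$ adapted to the point $z$.

Let $\Lambda\ge1$ be a large parameter. On the strip $S=\{|s|<1\}$ we define
\begin{equation}
\alpha=1-s^2,\qquad G=\Lambda\alpha^{-14}+\alpha^{-1/4}|r|^{3/2},\qquad \beta=G^{2/3}\alpha^{1/6}. \label{G}
\end{equation}
Since $G\ge\Lambda$ and $\alpha\ge G^{-1/14}$, we have
\begin{equation}
|r|\le\beta,\qquad G^{7/12}\le\alpha\beta\le\beta\le G^{2/3}. \label{scales}
\end{equation}
Lengths at the point $\xi$ are measured by the norm $|d\xi|_\xi^2=ds^2/\alpha^2+dr^2/\beta^2$.

Until the end of Sec.~\ref{V}, the letter $C$ denotes absolute constants, and subscripts indicate any further dependence. Two small numbers $\mu$ and $\eta$ will be fixed before $\Lambda$. We write $o(G)$ for a quantity whose ratio to $G$ tends to zero as $\Lambda\to\infty$, uniformly on $S$, at fixed $\mu$ and $\eta$. In particular, constants are $o(G)$. We put $b=1/100$.

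\begin{property}\label{p1}
Geometry of the weight.

Let $\xi'\in S$, mark the values at $\xi'$ by primes, and put $\delta=|\xi-\xi'|_{\xi'}$.

(a) If $\delta\le b$, then $\xi\in S$, the ratios $\alpha/\alpha'$, $\beta/\beta'$, $G/G'$ lie in $[1/2,2]$, and
\begin{equation}
\alpha'|\partial_sG(\xi)-\partial_sG(\xi')|+\beta'|\partial_rG(\xi)-\partial_rG(\xi')|\le C\sqrt\delta\,G'. \label{hold}
\end{equation}

(b) For $\xi\in S$ the quantity $B(\xi,\xi')=G-G'-(\xi-\xi')\cdot\nabla G(\xi')$ is non-negative. There is an absolute constant $\kappa\in(0,1/10]$ such that
\begin{equation}
B(\xi,\xi')\ge4\kappa\max(G,G',\delta G')\quad\text{if }\delta\ge b/2. \label{breg}
\end{equation}

(c) The gradient $\nabla G$ maps $S$ onto $\mathbb R^2$.
\end{property}

Proof. Denote the two terms of $G$ by $U_1$ and $U_2$. Then
\[
\partial_sG=\frac{2s}\alpha\Big(14U_1+\frac14U_2\Big),\qquad \partial_rG=\frac32\alpha^{-1/4}|r|^{1/2}\operatorname{sgn}r .
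\]
Thus $|\partial_sG|\le28G/\alpha$ and $|\partial_rG|\le3G/(2\beta)$. The differentials of $\ln\alpha$, $\ln\beta$ and $\ln G$ are consequently bounded by $30|d\xi|_\xi$.

Let $\delta\le b$ and move from $\xi'$ to $\xi$ along a segment. While the three ratios remain in $[1/2,2]$, their logarithms change by at most $60b<\ln2$. So the ratios never leave this interval. Inequality (\ref{hold}) follows from the bounds $|\partial_s^2G|\le CG/\alpha^2$ and $|\partial_s\partial_rG|\le CG/(\alpha\beta)$, together with the H\"older continuity of $|r|^{1/2}\operatorname{sgn}r$ with exponent $1/2$. This proves (a).

For $r\ne0$ put $x=-2s\,ds/\alpha$ and $y=dr/r$. The Hessian forms are
\[
d^2U_1=U_1\Big(210x^2+\frac{28\,ds^2}\alpha\Big),\qquad d^2U_2=U_2\Big(\frac5{16}x^2-\frac34xy+\frac34y^2+\frac{ds^2}{2\alpha}\Big).
\]
The form in $x,y$ in the second bracket is at least $(x^2+y^2)/12$. Moreover, $x^2+ds^2/\alpha\ge ds^2/\alpha^2$ and $U_2/r^2\ge G/\beta^2$. Hence
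\[
d^2G\ge\frac{G}{12}\,|d\xi|_\xi^2 .
\]
The same bound holds along the line $r=0$. Since $G$ is continuously differentiable, it is convex, and $B\ge0$.

By (a), the second derivative of $B$ with respect to $\delta$ along a ray from $\xi'$ is at least $G'/96$ for $\delta\le b$. By convexity, $B\ge b\,\delta G'/384$ for all $\delta\ge b/2$. Together with $G\le B+G'+30\,\delta G'$, this gives (\ref{breg}).

Finally, for each $z$ the function $G(\xi)-\xi\cdot z$ tends to $+\infty$ at the boundary of $S$ and as $|r|\to\infty$. At its minimum $\nabla G=z$, which proves (c).

We now cover the strip in the way usual for slowly varying metrics \cite{Horm}. Let $\mathcal E(\xi',a)$ be the ellipse $|\xi-\xi'|_{\xi'}\le a$, and let $0<\eta\le b$. Choose a maximal family $\xi_1,\xi_2,\dots$ in $S$ for which the ellipses $\mathcal E(\xi_j,\eta/8)$ are disjoint. Add one more point $\xi_0=0$. The index $j$ marks values at $\xi_j$, and we put
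\[
\delta_j(\xi)=|\xi-\xi_j|_{\xi_j},\qquad J(\xi)=\{j\ge0:\ \delta_j(\xi)\le b\}.
\]
The family has three properties.

(N1) For every $\xi\in S$ there is $j\ge1$ with $\delta_j(\xi)\le\eta$. Indeed, by maximality $\mathcal E(\xi,\eta/8)$ meets some $\mathcal E(\xi_j,\eta/8)$. The norms at $\xi$ and $\xi_j$ then differ by a factor of at most $4$.

(N2) The indices $j\ge1$ can be given $M$ colours, with $M$ depending only on $\eta$, so that no set $J(\xi)$ contains two indices of one colour. To see this, let $\mathcal E(\xi_i,b)$ meet $\mathcal E(\xi_j,b)$. Then $\mathcal E(\xi_i,\eta/8)$ lies in $\mathcal E(\xi_j,6b)$ and has area at least $\pi(\eta/32)^2\alpha_j\beta_j$. For a given $j$ this can happen for at most $C\eta^{-2}$ indices $i$, so the colours can be assigned one index after another. The index $0$ receives an additional colour of its own.

(N3) One has $\sum_je^{-\kappa G_j}\le C_\eta$, independently of $\Lambda$. Indeed, the disjoint ellipses with $G_j\le h$ have areas at least $\pi(\eta/8)^2$ and lie in the region $|s|<1$, $|r|\le(2h)^{2/3}$. Their number is at most $C\eta^{-2}h^{2/3}$.

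\section{Even and odd combs and their truncation}
\label{IV}

From now on $\mu=\kappa/4$. Fix a point of $S$, with its values $\alpha,\beta,G$, and put
\begin{equation}
v=\frac{\mu^2G}{\alpha^2},\qquad \ell=\frac{\mu\sqrt G}\beta,\qquad X=\frac{\mu G}\alpha,\qquad Y=\frac{\mu G}\beta .
\end{equation}
Then $X^2=vG$ and $Y=\ell\sqrt G$. From (\ref{scales}) we obtain
\begin{equation}
\ell\le1,\quad v\ell^2\le G^{5/6},\quad \beta^2/v\le\mu^{-2}G^{1/3},\quad Y^4\ge\mu^4G^{4/3},\quad vY^2\ge\mu^4G^{5/3}. \label{par}
\end{equation}
Let $g(x)=(2/\pi v)^{1/4}e^{-x^2/v}$. For $\nu=0,1$ we introduce the combs
\begin{equation}
\gamma^\nu(x)=g(x)\sum_{n\equiv\nu\ (\mathrm{mod}\ 2)}e^{-n^2}e^{in\ell x}.
\end{equation}
They are states of the Gottesman--Kitaev--Preskill type \cite{GKP}. It is known that the negative peaks of even and odd combs cancel in their mixture; see, for example, \cite{mixGKP}. We need an exact form of this cancellation.

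The terms $n$ and $n'$ have the cross-Wigner function $e^{i(n-n')\ell q}\,W[g,g](q,p-(n+n')\ell/2)$, apart from their coefficients. Pairs of equal parity are exactly the pairs $n=l+k$, $n'=l-k$ with integer $l$ and $k$. Hence
\begin{equation}
\sum_\nu W[\gamma^\nu,\gamma^\nu]=\frac{\theta(\ell q)}\pi\, e^{-2q^2/v}\sum_le^{-2l^2-v(p-l\ell)^2/2},\qquad \theta(x)=\sum_ke^{-2k^2+2ikx}>0.7 . \label{comb}
\end{equation}
This function is positive. By (\ref{par}), the valleys between its peaks in $p$ cost only a factor $e^{-o(G)}$.

The Gaussian tails of the combs are too large at distant weights, and we cut them off. Let
\[
A(p)=\int_{-Y}^Ye^{-(p-p')^4}dp'\Big/\int_{-\infty}^{\infty}e^{-p'^4}dp' ,
\]
and define
\begin{equation}
u=A(\hat p)\big(g\,\mathbf 1_{|x|\le X}\big),\qquad \varphi^\nu(x)=u(x)\sum_{n\equiv\nu,\ |n|\le\sqrt G}e^{-n^2}e^{in\ell x}.
\end{equation}
In the momentum representation, $g$, $u$, $\gamma^\nu$ and $\varphi^\nu$ are entire and decay faster than any exponential in every horizontal strip. All operators $\hat T_\xi$ can therefore be applied to them.

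\begin{property}\label{p2}
Weighted norms of the combs.

Let $\zeta=(s,r)$ with $|s|\le2$, and put $\delta^2=s^2/\alpha^2+r^2/\beta^2$. For sufficiently large $\Lambda$,
\begin{equation}
\|\varphi^\nu\|_\zeta\le C\exp\big(3\mu\delta G+|r|^{4/3}\big). \label{far}
\end{equation}
If $\delta\le1$, then also
\begin{equation}
\|\gamma^\nu\|_\zeta\le e^{\mu^2G},\qquad\|\varphi^\nu-\gamma^\nu\|_\zeta\le e^{-G/4}. \label{near}
\end{equation}
The same bounds hold with $g$ and $u$ in place of $\gamma^\nu$ and $\varphi^\nu$.
\end{property}

Proof. We have $\operatorname{Re}(p+is)^4\ge p^4/2-17s^4$, and the integral of $e^{-(p+is)^4}$ over $p$ does not depend on $s$. It follows that
\begin{equation}
|A(p+is)|\le Ce^{-(|p|-Y)_+^4/4},\qquad|1-A(p+is)|\le Ce^{-(Y-|p|)_+^4/4}, \label{A}
\end{equation}
where $x_+=\max(x,0)$. The first inequality gives
\begin{equation}
\|A(\hat p)f\|_\zeta\le Ce^{Y|r|+|r|^{4/3}}\|e^{sx}f\|. \label{Af}
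\end{equation}
A factor $e^{in\ell x}$ multiplies the norm $\|\cdot\|_\zeta$ by $e^{n\ell r}$, which is at most $e^{Y|r|}$ for $|n|\le\sqrt G$. Also, $\|e^{sx}g\mathbf 1_{|x|\le X}\|\le e^{X|s|}$. Since $X|s|+2Y|r|\le3\mu\delta G$, we obtain (\ref{far}).

Now let $\delta\le1$. Then $vs^2\le\mu^2G$, $\ell^2r^2\le\mu^2G$ and $Y|r|\le\mu G$, while $r^2/v$ and $|r|^{4/3}$ are $o(G)$. Gaussian integrals and sums give
\begin{gather*}
\|g\|_\zeta=e^{vs^2/4+r^2/v}\le e^{\mu^2G/4+o(G)},\\
\sum_ne^{-n^2+n\ell r}\le Ce^{\mu^2G/4},\qquad\sum_{|n|>\sqrt G}e^{-n^2+n\ell r}\le Ce^{-G/2+\mu^2G/2}.
\end{gather*}
This proves the first bound in (\ref{near}) and controls the omitted terms of the comb.

It remains to estimate $u-g=(A(\hat p)-1)g-A(\hat p)(g\mathbf 1_{|x|>X})$. From $X^2=vG$ we get $\|e^{sx}g\mathbf 1_{|x|>X}\|^2\le\sqrt2\,e^{-G+vs^2}$. By (\ref{Af}),
\[
\|A(\hat p)(g\mathbf 1_{|x|>X})\|_\zeta\le e^{(-1/2+\mu+\mu^2/2)G+o(G)}.
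\]
For large $\Lambda$, (\ref{A}) and (\ref{par}) imply $|1-A(p+is)|\le Ce^{-G+vp^2/8}$ for all $p$. Here we use $Y^4/64\ge G$ when $|p|\le Y/2$, and $vY^2/32\ge G$ otherwise. Thus
\[
\|(A(\hat p)-1)g\|_\zeta\le Ce^{-G+vs^2/4+2r^2/v}.
\]
Altogether, $\|\varphi^\nu-\gamma^\nu\|_\zeta\le e^{(-1/2+\mu+\mu^2)G+o(G)}\le e^{-G/4}$. Keeping only the term $n=0$ gives the statement for $g$ and $u$.

\section{A state of finite rank with a slowly varying Wigner function}
\label{V}

\begin{property}\label{p3}
Existence of the auxiliary state.

There is an absolute constant $N$ with the following property. For every $\epsilon>0$ there exists a density operator $\hat\tau$ on $L^2(\mathbb R)$, of rank at most $N$ and purity greater than $1-\epsilon$, with finite moments of momentum of all orders, whose ordinary Wigner function $w$ satisfies
\begin{equation}
w(q,p)>0,\qquad|\partial_q^kw(q,p)|\le L_k\,w(q,p),\quad k=1,2,\dots \label{slow}
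\end{equation}
The constants $L_k$ do not depend on $(q,p)$.
\end{property}

Proof. Let $z_j=(q_j,p_j)=\nabla G(\xi_j)$, and let $\hat D_j$ be the displacement by $z_j$ in phase space. For $j\ge1$ we take the combs of Sec.~\ref{IV} at the point $\xi_j$ and put
\begin{equation}
\Gamma_j^\nu=e^{G_j}\hat T_{-\xi_j}\hat D_j\gamma_j^\nu,\qquad\Phi_j^\nu=e^{G_j}\hat T_{-\xi_j}\hat D_j\varphi_j^\nu .
\end{equation}
For $j=0$, where $z_0=0$ and $G_0=\Lambda$, we put
\[
\Gamma_0^0=e^{(1+3\mu^2)\Lambda}g_0,\qquad\Phi_0^0=e^{(1+3\mu^2)\Lambda}u_0,\qquad\Gamma_0^1=\Phi_0^1=0 .
\]
This last term serves only to make the state nearly pure.

Since $\hat T_\zeta\hat D_j=e^{\zeta\cdot z_j}\hat D_j\hat T_\zeta$, we have
\begin{equation}
\big\|e^{G_j}\hat T_{-\xi_j}\hat D_jf\big\|_\xi=e^{G(\xi)-B(\xi,\xi_j)}\|f\|_{\xi-\xi_j}. \label{shift}
\end{equation}
The functions $w_j=\sum_\nu W[\Gamma_j^\nu,\Gamma_j^\nu]$ are positive. Indeed, $w_0$ is a Gaussian, and for $j\ge1$ the value $w_j(z)$ is $e^{2G_j-2\xi_j\cdot z}$ times the function (\ref{comb}) taken at $z-z_j$.

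We add all terms of one colour $\sigma$ coherently:
\begin{equation}
F_\sigma^\nu=\sum_{j\text{ of colour }\sigma}\Phi_j^\nu,\qquad\hat\tau=\sum_{\sigma,\nu}|F_\sigma^\nu\rangle\langle F_\sigma^\nu| . \label{tau}
\end{equation}
The rank is at most $N=2M+1$. Normalization does not affect (\ref{slow}) and is postponed to the end.

{\it Distant terms.} Let $\delta_j(\xi)\ge b/2$, and write $G=G(\xi)$ and $K=\max(G,G_j,\delta_jG_j)$. By (\ref{scales}), $|r-r_j|^{4/3}\le3K^{8/9}$. Also, $3\mu+3\mu^2\le\kappa$. For large $\Lambda$, formulas (\ref{shift}), (\ref{breg}) and (\ref{far}) give
\begin{equation}
\|\Phi_j^\nu\|_\xi\le Ce^{G-3\kappa K+3K^{8/9}}\le e^{(1-\kappa)G}e^{-\kappa G_j}. \label{dist}
\end{equation}
By (N3), the series in (\ref{tau}) converge in every norm $\|\cdot\|_\xi$ with $\xi\in S$. In particular, all moments of momentum are finite and $w$ is smooth in $q$.

{\it Interference terms.} Fix a point $z$. Choose $\xi$ with $\nabla G(\xi)=z$, and write $G=G(\xi)$ and $J=J(\xi)$. By (N2), each colour occurs at most once in $J$. We decompose
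\[
F_\sigma^\nu=H_\sigma^\nu+\Delta_\sigma^\nu ,
\]
where $H_\sigma^\nu=\Gamma_j^\nu$ if some $j\in J$ has colour $\sigma$, and $H_\sigma^\nu=0$ otherwise.

Consider the points $\xi^\pm=(s,r\pm1)$. By Property~\ref{p1}, $G(\xi^\pm)=G+O(G/\beta)=G+o(G)$. The shift changes each $\delta_j$ by at most $1/\beta_j$, which is less than $b/2$ for large $\Lambda$. So (\ref{dist}) applies at $\xi^\pm$ to all $j\notin J$. For $j\in J$ we have $G/2\le G_j\le2G$, and (\ref{shift}) and (\ref{near}) give
\[
\|\Gamma_j^\nu\|_{\xi^\pm}\le e^{G(\xi^\pm)+4\mu^2G_j},\qquad\|\Phi_j^\nu-\Gamma_j^\nu\|_{\xi^\pm}\le e^{G(\xi^\pm)-G_j/5}.
\]
These bounds, like (\ref{dist}), allow for the extra factor at $j=0$. Since $8\mu^2\le\kappa/4$ and $\kappa\le1/10$, summation with the help of (N3) yields
\[
\|H_\sigma^\nu\|_{\xi^\pm}\le e^{(1+\kappa/4)G+o(G)},\qquad\|\Delta_\sigma^\nu\|_{\xi^\pm}\le e^{(1-\kappa)G+o(G)}.
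\]

Derivatives are handled by the relations
\[
\partial_qW[f,h]=W[f',h]+W[f,h'],\qquad\|f^{(k)}\|_\xi\le C_k\big(\|f\|_{\xi^+}+\|f\|_{\xi^-}\big),\quad k\ge0 .
\]
The second one follows from $|p+is|^k\le C_k(e^p+e^{-p})$. Every term of $w-\sum_{j\in J}w_j$ contains at least one factor $\Delta_\sigma^\nu$. Keeping the set $J$ fixed while differentiating, we obtain from (\ref{key}), for large $\Lambda$,
\begin{equation}
\Big|\partial_q^k\Big(w-\sum_{j\in J}w_j\Big)(z)\Big|\le C_k\,e^{2G-2\xi\cdot z}\,e^{-\kappa G/2},\qquad k\ge0 . \label{err}
\end{equation}
The required size of $\Lambda$ does not depend on $z$ or $k$.

{\it Lower bound.} By (N1) there is $j\ge1$ with $\delta_j(\xi)\le\eta$, and this $j$ belongs to $J$. Inequality (\ref{hold}) gives
\[
\frac{(q-q_j)^2}{v_j}+\frac{(p-p_j)^2}{\ell_j^2}\le C\eta\mu^{-2}G .
\]
In (\ref{comb}) we keep only the term with $l$ nearest to $(p-p_j)/\ell_j$. For this term,
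\[
2l^2\le\frac{4(p-p_j)^2}{\ell_j^2}+1,\qquad\frac{v_j}2(p-p_j-l\ell_j)^2\le\frac{v_j\ell_j^2}8=o(G).
\]
Furthermore, $G_j-\xi_j\cdot z\ge G-\xi\cdot z$ by convexity. Hence
\begin{equation}
w_j(z)\ge e^{2G-2\xi\cdot z}e^{-C\eta\mu^{-2}G-o(G)}\ge e^{2G-2\xi\cdot z}e^{-\kappa G/4}. \label{low}
\end{equation}
In the last step we fix $\eta$ so that $C\eta\mu^{-2}\le\kappa/8$, and then take $\Lambda$ large. Thus $\eta$, $M$ and $N$ are absolute constants.

{\it Proof of (\ref{slow}).} By (\ref{low}), the right-hand side of (\ref{err}) is at most $C_ke^{-\kappa\Lambda/4}\sum_{j\in J}w_j(z)$. The case $k=0$ gives
\[
w(z)\ge\frac12\sum_{j\in J}w_j(z)>0
\]
for large $\Lambda$. For $j\in J$, the dependence of $w_j$ on $q$ is through the factor
\[
e^{-2s_jq-2(q-q_j)^2/v_j}\,\theta\big(\ell_j(q-q_j)\big),
\]
with $\theta$ replaced by $1$ for $j=0$. Here $|s_j|<1$, $\ell_j\le1$ and $v_j\ge1$. By (\ref{hold}), $|q-q_j|/v_j\le C\mu^{-2}$ at the point $z$. Therefore $|\partial_q^kw_j(z)|\le C_kw_j(z)$. Together with (\ref{err}), this proves (\ref{slow}).

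{\it Purity.} At $\xi=0$, formulas (\ref{shift}), (\ref{near}) and (\ref{dist}) give
\[
\sum_{j\ge1,\,\nu}\|\Phi_j^\nu\|\le Ce^{(1+2\mu^2)\Lambda},\qquad\|\Phi_0^0\|\ge\tfrac12e^{(1+3\mu^2)\Lambda}.
\]
After normalization, the weight of $\Phi_0^0$ in $\hat\tau$ tends to $1$ as $\Lambda\to\infty$, and so does the purity. The bound $N$ on the rank does not change. This completes the proof.

\section{Positivity of the Wigner function for charge-invariant variables}
\label{VI}

We return to the relativistic function (\ref{W}) in arbitrary dimension and begin with pure states.

\begin{property}\label{p4}
Pure states.

For $m\ge0$, the Wigner function of every pure single-charge state takes negative values. So does its Husimi function $\langle z|\hat R|z\rangle$.
\end{property}

It is proved in \cite{GJM} that if $\operatorname{Re}W[f,g]$ has no zeros, then $f$ and $g$ are multiples of one Gaussian. This already excludes strict positivity. The following argument uses the same polarization and allows zeros.

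Let $f=E^{-1/2}\psi$ and $f_\pm=(E\pm1)f/2$. Then $\hat R=|f_+\rangle\langle f_+|-|f_-\rangle\langle f_-|$. If the Husimi function is non-negative, then $|\langle z|f_-\rangle|\le|\langle z|f_+\rangle|$ for all $z$. The ratio of the Bargmann transforms of $f_-$ and $f_+$ is thus bounded, and holomorphic outside the zero set of the denominator. By the theorems of Riemann and Liouville it is a constant $c$. Hence $(E-1)f=c(E+1)f$. The level sets of $E(p)$ have measure zero, so $f=0$, which is a contradiction. By (\ref{mid}), $W$ cannot be non-negative either.

We can now state the main result.

\begin{criterion}\label{c1}
Criterion of positivity at finite rank.

A single-charge state of finite rank with $W\ge0$ exists if and only if $m>0$. If $m>0$, then for all $T>0$ and $\epsilon>0$ there is a state of finite mean energy such that
\begin{equation}
\operatorname{rank}\hat\rho\le N^d,\qquad\Tr\hat\rho^2>1-\epsilon,\qquad W_t(q,p)>0\quad\text{for all }q,\ p\text{ and }|t|\le T .
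\end{equation}
Here $N$ is the absolute constant of Property~\ref{p3}.
\end{criterion}

Necessity. Let $\hat\rho$ have finite rank and let $W\ge0$. By (\ref{R}), $\hat R=\sum_{k=1}^n\lambda_k|e_k\rangle\langle e_k|$ with orthonormal $e_k$ and real $\lambda_k\ne0$. We first show that the kernel of $\hat R$ is analytic.

The vector $h(z)=(\langle z|e_k\rangle)_{k=1}^n$ is bounded and tends to zero at infinity. Coherent states are complete, so there are points $z_1,\dots,z_n$ for which the $h(z_i)$ form a basis of $\mathbb C^n$. The numbers $\langle z|\hat R|z_i\rangle$ are then $n$ independent linear forms in $h(z)$. Inequality (\ref{mid}) gives
\[
|h(z)|\le C\max_i\Big|h\Big(\frac{z+z_i}2\Big)\Big|^2 ,
\]
where $C$ depends on the state. Put $x_0=\max_i|z_i|$ and $\omega(x)=C\sup_{|z|\ge x}|h(z)|$. Then $\omega(2x+x_0)\le\omega(x)^2$. Iterating from a point where $\omega\le1/2$, we find
\begin{equation}
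|h(z)|\le C'e^{-a|z|}\quad\text{for some }a>0 . \label{exp}
\end{equation}
At a complex momentum $p+iy$, the wavefunction of $|z\rangle$ is bounded by $e^{|y||z|+y^2/2}$. The expansion $e_k=(2\pi)^{-d}\int h_k(z)|z\rangle\,dz$ therefore shows that $\tilde e_k$ is holomorphic for $|y|<a$. Hence $R(p_1,p_2)$ is real analytic.

Now let $m=0$. By (\ref{R}), the kernel $2R(p_1,p_2)/(|p_1|+|p_2|)$ belongs to the operator $\sum_k|f_k\rangle\langle f_k|$, which has finite rank. The kernel is continuous away from the origin, so all its minors of sufficiently high order vanish there.

Since $\Tr\hat R=1$, there are a unit vector $e$ and infinitely many distinct $x_i>0$ with $R(x_ie,x_ie)\ne0$. On the ray $p_1=xe$, $x<0$, the corresponding columns of the kernel are
\[
\frac{2R(xe,x_ie)}{x_i-x}.
\]
These functions continue analytically along the real axis, and the $i$th of them has its only real pole at $x_i$. They are therefore linearly independent. This contradicts the finiteness of the rank.

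Sufficiency. Let $m>0$. Take the state $\hat\tau$ of Property~\ref{p3} with $(\Tr\hat\tau^2)^d>1-\epsilon$. For $0<\lambda\le1$, let $\hat\tau_\lambda$ be the unitary dilation of $\hat\tau^{\otimes d}$ whose ordinary Wigner function is
\[
w_\lambda(q,p)=\prod_{i=1}^dw(\lambda q_i,p_i/\lambda).
\]
Below, the constants may depend on $d$, $m$, $T$ and $\hat\tau$, but not on $\lambda$, $q$ or $p$. By (\ref{slow}), for every multi-index $a$,
\begin{equation}
|\partial_q^aw_\lambda|\le C_a\lambda^{|a|}w_\lambda,\qquad w_\lambda(q-y,p)\le e^{C\lambda|y|}w_\lambda(q,p). \label{wl}
\end{equation}

We define the state by
\begin{equation}
\hat\rho=Z^{-1}E^{1/2}\hat\tau_\lambda E^{1/2},\qquad Z=\Tr(E\hat\tau_\lambda).
\end{equation}
It has rank at most $N^d$ and finite mean energy. Undoing the dilation replaces $E(p)$ by $E(\lambda p)$, which tends to $m$ as $\lambda\to0$. By dominated convergence, $\Tr\hat\rho^2$ tends to $(\Tr\hat\tau^2)^d$. Formula (\ref{W}) takes the form
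\begin{equation}
W_t=\frac{E(p)}Z\,Q(-i\nabla_q)\,w_\lambda,\qquad Q(P)=\frac{E_++E_-}{2E(p)}\,e^{-it(E_+-E_-)}. \label{Q}
\end{equation}

The function $Q$ is holomorphic for $|\operatorname{Im}P|<m$, because $E_\pm^2$ has a positive real part there. In this tube $|E_\pm|\le E(p)+|P|/2$. Moreover, $|\operatorname{Im}E(k'+ik'')|\le|k''|$. To check this, write $E=x+iy$, so that $x^2-y^2=m^2+k'^2-k''^2$ and $xy=k'\cdot k''$. If $|y|>|k''|$, the first equality gives $|x|>|k'|$, contrary to the second. Consequently,
\[
Q(0)=1,\qquad|Q(P)|\le\Big(1+\frac{|P|}{2m}\Big)e^{mT}\quad\text{for all }p\text{ and }|t|\le T .
\]

We write
\[
Q(P)-1=\sum_{j=1}^dK_j(P)\,P_j\,(m^2+P^2)^{d+1},\qquad K_j(P)=\frac{\int_0^1(\partial_jQ)(xP)\,dx}{(m^2+P^2)^{d+1}} .
\]
By the Cauchy estimates, $|K_j(P)|\le C(1+|P|)^{-2d-1}$ for $|\operatorname{Im}P|\le m/2$. A shift of the contour shows that $K_j(-i\nabla_q)$ is a convolution with a kernel bounded by $Ce^{-m|y|/2}$. The remaining factor is a differential operator without a term of order zero. Hence (\ref{wl}) gives, for small $\lambda$,
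\[
\big|(Q(-i\nabla_q)-1)w_\lambda\big|\le C\lambda\,w_\lambda\int e^{-m|y|/2+C\lambda|y|}dy\le\frac12w_\lambda .
\]
By (\ref{Q}), $W_t\ge E(p)w_\lambda/(2Z)>0$ on the whole phase space for $|t|\le T$. The criterion is proved.

The restriction to a finite time cannot be removed, even at infinite rank. It is well known that a non-quadratic Hamiltonian need not preserve positivity. For the relativistic energy there is no exceptional state.

\begin{property}\label{p5}
Late times.

Let $m>0$. For every single-charge state of finite mean energy, $W_t$ takes negative values for all sufficiently large $|t|$.
\end{property}

Proof. Suppose that $W_{t_n}\ge0$ and $|t_n|\to\infty$. Passing to a subsequence, we may assume that all $t_n$ have the same sign. Each $W_{t_n}$ is a probability density. Thus, for almost every $p$, all the functions
\[
\chi_n(P)=\int W_{t_n}(q,p)e^{-iPq}dq
\]
are Fourier transforms of finite positive measures, and $\chi_n=\chi_1e^{-i(t_n-t_1)(E_+-E_-)}$. Choose such a $p\ne0$ with $\chi_1(0)>0$. On the line $P=xp/|p|$ we have
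\[
E_+-E_-=c_1x+c_3x^3+O(x^5),\qquad c_3=-\frac{m^2|p|}{8E^5(p)}\ne0 .
\]
Divide $\chi_n$ by $\chi_1(0)$, remove the linear phase, and substitute $x=y|t_n-t_1|^{-1/3}$. We obtain characteristic functions of probability distributions that converge pointwise to $e^{\mp ic_3y^3}$. By L\'evy's continuity theorem, the limit is a characteristic function too. But a characteristic function of modulus one belongs to a point mass and has a linear phase. This contradicts $c_3\ne0$.

\section{Conclusions}

The impossibility of a Gauss distribution for a pure single-charge state, found in \cite{LSU}, extends to all non-negative distributions. For a massive particle this prohibition is removed by an arbitrarily small admixture of a bounded number of wavefunctions. The resulting states give a true joint probability distribution of the standard position and momentum, and in particular a positive charge density. They lie outside the class of positive-definite states of \cite{SUL}.

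The result has two exact limits. At zero mass no finite mixture is sufficient. At nonzero mass positivity can be kept for any finite time, but no state of finite energy keeps it forever.

There is also a consequence for the non-relativistic theory. By (\ref{exp}), the eigenfunctions of a finite-rank state with a non-negative Wigner function decay at least exponentially in phase space. For pure states Hudson's theorem gives Gaussian decay. At finite rank the exponential order cannot be improved, since (\ref{slow}) implies $w(q,p)\ge e^{-L_1|q|}w(0,p)$.

We have not tried to make the constant $N$ small. The least rank that admits a non-negative Wigner function lies between $2$ and $N^d$, and its exact value remains open. All statements concern a free particle in one inertial frame; external fields and simultaneous positivity in several frames have not been considered.

\end{document}
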